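# Boost operators and the Yang–Baxter equation beyond the chiral Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a family of nearest neighbour chains has a regular R-matrix, in general not of difference form, exactly when the charges produced by its generalised boost operator commute. For Hermitian families it is enough that the first of these charges is conserved. For a Hermitian chain with non-degenerate interaction no boost has to be given: one local charge of each range forces both the boost and the R-matrix to exist. These results hold in coupled Temperley–Lieb algebras as well as on spin chains. We also show that on long chains the algebras $\mathcal A_n(\alpha)$ of Fjelstad and Månsson vanish for generic $\alpha$, and we give a one-parameter family of Onsager integrable chains in their place.

## 1 Introduction

A quantum chain may be called integrable because it has many local conserved charges, or because its Hamiltonian comes from a solution of the Yang–Baxter equation. The second property implies the first, and the boost operator [1] then produces each charge from the previous one. When the R-matrix is not of difference form, as in the Hubbard and chiral Potts models, the boost must include a derivative with respect to the couplings [2]. Conservation of the first charge generated in this way is widely used to search for new R-matrices [3]. A separate source of charges is the Dolan–Grady condition [4].

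Fjelstad and Månsson [5] studied the three-state chiral Potts chain through a family $\mathcal A_n(\alpha)$ of coupled Temperley–Lieb algebras. From its relations they derived the Dolan–Grady condition and a generalised boost whose first charge is conserved. They conjectured that all its charges commute, and asked for an R-matrix and for the dimension of the algebra. The $N$-state version of the algebra was developed in [6, 7].

Two general results have appeared since. Hokkyo [8] proved that on Hermitian spin chains conservation of the first boosted charge makes all of them commute, also for the generalised boost. Sanatani, Shiraishi and Ishii [9] constructed an R-matrix of difference form from the same condition for the ordinary boost. Together with [10], this shows for isotropic spin chains that local charges imply the Yang–Baxter equation. The extension beyond difference form is posed in [9] as an open problem.

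In this paper we make that extension. Section 2 determines $\mathcal A_n(\alpha)$ for $n\ge5$ and $\alpha\neq\pm i$, and finds that only the Ising and three-state cases survive. Section 3 therefore works in a much larger class of local algebras, and contains the main results:

- Commuting boosted charges are equivalent to a regular R-matrix, with no positivity assumption (Theorem 3).
- Under a mild condition, which holds for Hermitian families, the first charge decides (Theorem 4).
- A single Hermitian Hamiltonian with non-degenerate interaction has charges of every range if and only if it comes from a regular R-matrix (Theorem 5). No isotropy, boost or parameter family is assumed, nor that the charges commute.

Section 4 gives a continuous family of Onsager integrable chains. Section 5 treats clock chains and spin chains, and shows that the condition in Theorem 4 cannot be dropped. Open questions are collected in Section 6, and three appendices contain the longer proofs.

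## 2 The coupled Temperley–Lieb algebra on long chains

Let $\alpha\ne0$, $\gamma=\alpha+\alpha^{-1}$ and $\mu=\alpha-\alpha^{-1}$. The unital algebra $\mathcal A_n(\alpha)$ of [5] has generators $e_j,f_j$, $j\in\mathbb Z_n$. Generators with non-adjacent indices commute, and
$$e_j^2=\gamma e_j,\quad f_j^2=\gamma f_j,\quad e_jf_j=f_je_j=0,\quad x_jy_{j\pm1}x_j=x_j\quad(x,y\in\{e,f\}).\tag{1}$$
With $t_j=e_j+f_j$ and $s_j=e_j-f_j$, the remaining relations are
$$\gamma\{t_j,s_{j\pm1}\}\mp\mu[s_j,t_{j\pm1}]=4s_{j\pm1},\tag{2}$$
$$\mu\{s_j,s_{j+1}\}=\gamma[t_j,t_{j+1}],\tag{3}$$
$$\gamma(\gamma^2-6)\{t_j,t_{j+1}\}-\mu(\gamma^2-2)[s_j,s_{j+1}]+4\gamma^2(t_j+t_{j+1})=8\gamma(\gamma^2-2).\tag{4}$$

We compare it with the *clock algebra* $\mathcal C_n(N)$. This has generators $g_j$, $j\in\mathbb Z_n$, which commute unless they are adjacent, and
$$g_j^N=1,\qquad g_jg_{j+1}=\omega\, g_{j+1}g_j,\qquad\omega=e^{2\pi i/N}.\tag{5}$$
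It is a twisted group algebra of $\mathbb Z_N^n$, so it is semisimple of dimension $N^n$. The spectral projections of the $g_j$, multiplied by $\sqrt N$, are the coupled Temperley–Lieb generators of [6, 7].

**Theorem 1.** *Let $n\ge5$ and $\gamma\ne0$. Then*
$$\mathcal A_n(\alpha)\cong\begin{cases}\mathcal C_n(3)&\text{if }\gamma^2=3,\\ \mathcal C_n(2)\oplus\mathbb C&\text{if }\gamma^2=2,\\ 0&\text{otherwise.}\end{cases}$$

The proof is in Appendix A. The dimension is thus $3^n$, $2^n+1$ or $0$. The collapse begins at three consecutive pairs of generators, so it is invisible in the nine-dimensional representation of [5], which has only two.

## 3 Charges, boosts and the Yang–Baxter equation

### 3.1 Chain algebras

A *chain algebra* is a complex algebra $\mathcal B=\bigcup_I\mathcal B_I$, with a finite-dimensional unital subalgebra $\mathcal B_I$ for each finite interval $I\subset\mathbb Z$ and $\mathcal B_\emptyset=\mathbb C$. We require:

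1. $\mathcal B_I\subset\mathcal B_J$ if $I\subset J$, and $\mathcal B_I$ commutes with $\mathcal B_J$ if $I\cap J=\emptyset$.
2. For some period $p\geq1$ there is an automorphism $\sigma$ with $\sigma\mathcal B_I=\mathcal B_{I+p}$.
3. There is a $\sigma$-invariant trace $\tau$ with $\tau(1)=1$, such that the form $\tau(xy)$ is non-degenerate on each $\mathcal B_I$. The orthogonal projections $\Pi_I$ onto $\mathcal B_I$ satisfy $\Pi_I\Pi_J=\Pi_{I\cap J}$.

The last equation is the commuting square condition of subfactor theory. The chain algebra is *unitary* if it has a $*$-structure, compatible with $\sigma$ and the $\mathcal B_I$, with $\tau(x^*x)>0$ for $x\ne0$.

Spin chains are unitary examples. So is the infinite clock algebra: $\mathcal B_{[a,b]}$ is generated by $g_a,\dots,g_{b-1}$, we put $g_j^*=g_j^{-1}$, and $\tau$ is the coefficient of $1$.

Diagonalising the commuting projections $\Pi_I$ gives an orthogonal decomposition $\mathcal B=\mathbb C\oplus\bigoplus_{I\neq\emptyset}W_I$. Here $W_I$ is the part of $\mathcal B_I$ orthogonal to all $\mathcal B_J$ with $J\subsetneq I$. Let $\mathfrak L$ be the space of formal sums $Q=\sum_IQ_I$, with $Q_I\in W_I$ and $|I|$ bounded. The largest $|I|$ that occurs is the *range* of $Q$. Any sum $\sum_jy_j$ with $y_j\in\mathcal B_{[j-r,j+r]}$ defines an element of $\mathfrak L$ once scalars are dropped. The termwise commutator makes $\mathfrak L$ a Lie algebra.

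We call $\sigma$-invariant elements and sequences *periodic*, and write $\mathfrak P_r$ for the finite-dimensional space of periodic elements of range at most $r$. On periodic elements we put
$$\langle Q,Q'\rangle=\sum_{I\bmod p}\tau(Q_IQ'_I),\qquad\text{so that}\qquad\langle[Q,Q'],Q''\rangle=\langle Q,[Q',Q'']\rangle .\tag{6}$$
Indeed, both sides of the second equation are the finite sum of $\tau([Q_I,Q'_J]Q''_K)$ over triples of intervals modulo the shift.

A Hamiltonian is an element $H\in\mathfrak P_2$. A *charge* is a periodic element commuting with $H$, and $\mathfrak C_r$ is the space of charges in $\mathfrak P_r$. For $r\ge2$, let $T_r$ be the part of range exactly $r$ of
$$\sum_j\big[H_{[j,j+1]},\big[H_{[j+1,j+2]},\dots,H_{[j+r-2,j+r-1]}\big]\dots\big].$$

### 3.2 From the boost to the R-matrix

A *family* is a periodic sequence $h_j(v)\in\mathcal B_{[j,j+1]}$, holomorphic on a disc $U\ni0$ or on $U=\mathbb C$. As in [2, 5], define
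$$H=\sum_jh_j,\qquad B=\sum_jj\,h_j,\qquad\mathcal D=\partial_v+[B,\cdot\,],\qquad Q_k=\mathcal D^kH.\tag{7}$$
The generalised boost $\mathcal D$ is a derivation, and $Q_1=\partial_vH-\sum_j[h_j,h_{j+1}]$.

A *regular R-matrix* for the family is a periodic sequence $R_j(u,v)\in\mathcal B_{[j,j+1]}$, holomorphic near $(0,0)$, with
$$R_j(v,w)R_{j+1}(u,w)R_j(u,v)=R_{j+1}(u,v)R_j(u,w)R_{j+1}(v,w),\tag{8}$$
$$R_j(v,v)=1,\qquad\partial_uR_j(u,v)|_{u=v}=h_j(v).\tag{9}$$

Put $c_{ab}=[Q_a(0),Q_b(0)]$. A priori this commutator has range up to $a+b+3$. The key fact is that the first ones which fail to vanish have range at most three.

**Lemma 2.** *Suppose that $c_{ab}=0$ whenever $a+b<m$.*

*(i) For $k\le m$ we have $Q_k(0)\in(-1)^kk!\,T_{k+2}+\mathfrak P_{k+1}$, where $T_r$ refers to $H(0)$.*

*(ii) For $a+b=m$ we have $c_{ab}\in\mathfrak P_3$.*

These short commutators are also the only obstructions to solving (8).

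**Theorem 3.** *A family in any chain algebra has a regular R-matrix if and only if $c_{ab}=0$ for all $a,b$. The R-matrix is unique up to a scalar function, and can be chosen meromorphic on $U\times U$.*

Both statements are proved in Appendix B. For spin chains the "only if" part goes back to [2].

Call a Hamiltonian *tame* if no non-zero element of $\mathfrak C_3$ has the form $[H,Q]$ with $Q$ periodic. By (6), such an element is orthogonal to every charge. Hence $H$ is tame whenever (6) is non-degenerate on $\mathfrak C_3$, which is a finite check.

This holds for every Hermitian $H$ in a unitary chain algebra, because then $\mathfrak C_3^*=\mathfrak C_3$. A spin chain Hamiltonian that is diagonalisable on all long closed chains, as assumed in [9], is also tame. In that case $[H,[H,Q]]=0$ implies $[H,Q]=0$.

To allow several couplings, let the $h_j$ be holomorphic on a connected complex manifold $\mathcal M$, and replace $\partial_v$ in (7) by a holomorphic vector field $\xi$.

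**Theorem 4.** *Suppose that $[H,Q_1]=0$ on $\mathcal M$, and that no non-zero holomorphic function on $\mathcal M$ vanishes at all points where $H$ is tame. Then all $Q_k$ commute on $\mathcal M$, and the family along each integral curve of $\xi$ has a regular R-matrix.*

*Proof.* We combine Lemma 2 with the double commutator argument of [8]. Suppose $m\ge2$ is the least index for which $[H,Q_m]$ is not identically zero. The identity
$$[Q_{a+1},Q_b]=\mathcal D[Q_a,Q_b]-[Q_a,Q_{b+1}]$$
shows that $[Q_a,Q_b]=0$ for $a+b<m$, and that $[H,Q_m]=-[Q_1,Q_{m-1}]$. So $[H,Q_m]$ commutes with $H$, by the Jacobi identity.

Apply Lemma 2 to the integral curve through any point. It shows that $Q_m$ is periodic and that $[H,Q_m]\in\mathfrak C_3$. Thus $[H,Q_m]$ vanishes at the tame points, and hence everywhere, a contradiction. All $Q_k$ therefore commute, and Theorem 3 applies. ∎

For spin chains and $\xi=0$ this recovers the R-matrices of difference form found in [9].

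### 3.3 From the charges to the boost

We now start from a single Hamiltonian $H_0$. Call it *rigid* if, for every $r\ge2$, we have $T_r\ne0$ and
$$Z\in\mathfrak P_r,\quad[H_0,Z]\in\mathfrak P_r\quad\Longrightarrow\quad Z\in\mathbb C\,T_r+\mathfrak P_{r-1}.$$
This is a non-degeneracy condition on the two-site part of $H_0$. Section 5 shows that it holds for generic spin chains, and for all clock chains with $N$ prime and no scalar term $h_j$.

**Theorem 5.** *For a rigid Hermitian Hamiltonian $H_0$ in a unitary chain algebra, the following are equivalent.*

*(a) For each $r\ge3$ there is a charge of range exactly $r$.*

*(b) $H_0=H(0)$ for a family whose boosted charges $Q_k$ commute.*

*(c) $H_0=H(0)$ for a family with a regular R-matrix.*

*When they hold, the $Q_k(0)$ and $\mathfrak C_1$ span all charges of $H_0$.*

*Proof.* Theorem 3 shows that (b) and (c) are equivalent. Given (b), Lemma 2(i) and $T_r\neq0$ give (a). The spanning statement follows from rigidity, by subtracting top terms one range at a time. It remains to derive (b) from (a).

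*One-site symmetries.* Put $\mathfrak s=\mathfrak C_1$, and let a superscript $\mathfrak s$ denote the elements commuting with $\mathfrak s$. For $S\in\mathfrak s$, the map $[S,\cdot\,]$ preserves each $\mathcal B_I$ and is skew for the trace form, so it preserves each $W_I$. Since $\mathfrak s^*=\mathfrak s$, positivity gives
$$\mathfrak P_r=\mathfrak P_r^{\mathfrak s}\oplus[\mathfrak s,\mathfrak P_r],$$
and $[H_0,\cdot\,]$ respects this splitting.

*The family.* For $H\in\mathfrak P_2$ use the density $h_j=H_{\{j\}}+H_{[j,j+1]}$, and put $J(H)=\sum_j[h_j,h_{j+1}]$. The four-site terms of $[H,J(H)]$ cancel by the Jacobi identity, so it lies in $\mathfrak P_3$.

Let $\mathfrak V\subset\mathfrak P_2^{\mathfrak s}$ be a complement to the kernel of $[H_0,\cdot\,]$. Let $\varpi$ be a projection of $\mathfrak P_3$ onto $[H_0,\mathfrak V]$. For $H$ near $H_0$, the map $\varpi[H,\cdot\,]$ from $\mathfrak V$ to $[H_0,\mathfrak V]$ is invertible. Hence
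$$\varpi\,[H,\partial_vH-J(H)]=0,\qquad\partial_vH\in\mathfrak V,\qquad H(0)=H_0\tag{10}$$
is a holomorphic ordinary differential equation. Its solution is a family with $\varpi[H,Q_1]=0$. Every $h_j(v)$ commutes with $\mathfrak s$, and therefore so does every $Q_k$.

We show that $c_{ab}=0$ by induction on $m=a+b$. The case $m=0$ is trivial. Assume the claim below $m$. In the next two steps, $Q_k$ means $Q_k(0)$. Note that $Q_0,\dots,Q_{m-1}$ are charges.

*Step 1: $c_{ab}=0$ if $a,b\ge1$.* Here $m\ge2$, so rigidity gives $\mathfrak C_3=\mathbb CQ_1+\mathbb CQ_0+\mathfrak s$. By Lemma 2(ii) and the Jacobi identity, $c_{ab}\in\mathfrak C_3$.

By (6), $c_{ab}$ is orthogonal to every periodic element that commutes with $Q_a$ or with $Q_b$. This covers $Q_0$ and $\mathfrak s$. It also covers $Q_1$: either $a=1$, or $1+b<m$ and then $[Q_1,Q_b]=0$. Since (6) is non-degenerate on $\mathfrak C_3$, we get $c_{ab}=0$.

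*Step 2: $c_{0m}\in[H_0,\mathfrak V]$.* By (a) and rigidity, some charge has the same top part as $Q_m$. Subtracting it from $Q_m$ gives $Z\in\mathfrak P_{m+1}$ with $[H_0,Z]=c_{0m}\in\mathfrak P_3$.

While $Z$ has range $r\ge3$, rigidity lets us lower the range by subtracting a multiple of the charge $Q_{r-2}$. We end with $Z\in\mathfrak P_2$. Since $c_{0m}$ commutes with $\mathfrak s$, we may replace $Z$ by its component in $\mathfrak P_2^{\mathfrak s}$.

*Step 3: $c_{0m}=0$.* Put $\Omega(v)=[H(v),Q_1(v)]$. Then
$$(\mathcal D^k\Omega)(0)=\sum_i\binom ki c_{i,k+1-i}.$$
This is zero for $k<m-1$, and equals $c_{0m}$ for $k=m-1$ by Step 1. Hence $\Omega(v)=v^{m-1}c_{0m}/(m-1)!$ plus higher powers of $v$. Now (10) gives $\varpi c_{0m}=0$, while Step 2 gives $\varpi c_{0m}=c_{0m}$. ∎

## 4 The Onsager algebra beyond $\mathcal A_n(\alpha)$

The Onsager generators of [5] are multiples of $\sum_js_{2j}$ and $\sum_js_{2j+1}$. For $\gamma=0$ they commute, by (4). For $\gamma\ne0$ and $n\geq5$, Theorem 1 leaves only the Ising and three-state superintegrable chains. A continuous family through both does exist, if one varies $\omega$ instead of $\gamma$.

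Let $n\ge6$ be even and $\theta\in\mathbb R$. Let $g_j$, $j\in\mathbb Z_n$, be unitary operators that commute unless they are adjacent, with $g_jg_{j+1}=e^{2\pi i\theta}g_{j+1}g_j$. Define bounded self-adjoint operators $x_j$ by $g_j=e^{2\pi ix_j}$, using the branch with values in $[0,1)$.

**Proposition 6.** *For every $\theta$, the operators $A_0=4\sum_jx_{2j}$ and $A_1=4\sum_jx_{2j+1}$ satisfy the Dolan–Grady condition*
$$[A_0,[A_0,[A_0,A_1]]]=16[A_0,A_1],\qquad[A_1,[A_1,[A_1,A_0]]]=16[A_1,A_0].$$

*Proof.* Fix an odd $j$, and split $x_{j-1}+x_{j+1}=y+P$ into its fractional and integer parts. Then $P$ is a projection. The operator $y$ is a function of $g_{j-1}g_{j+1}$, which commutes with $g_j$. So $A_0-4P$ commutes with both $x_j$ and $P$.

Any projection satisfies $[P,[P,[P,x_j]]]=[P,x_j]$. Summing over odd $j$ gives the first relation, and even $j$ gives the second. ∎

For $\theta=1/N$ and $g_j^N=1$, the Hamiltonian $A_0+\lambda A_1$ is the superintegrable chain of [11], up to normalisation and an additive constant. Every real $\theta$ is realised on $n/2$ rotors with angles $\varphi_j$ and momenta $\hat k_j=-i\partial/\partial\varphi_j$, by
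$$g_{2j-1}=e^{2\pi i\theta\hat k_j},\qquad g_{2j}=e^{i(\varphi_j-\varphi_{j+1})}.$$

For $\theta\notin\mathbb Z$ the two generators do not commute. Indeed, $A_1$ annihilates the constant function. Its image under $A_0$ contains the mode $e^{i(\varphi_1-\varphi_2)}$, on which $A_1=4$.

## 5 Some realisations

### 5.1 Clock chains

Take the clock algebra with $p=2$, represented by $g_{2j-1}=X_j$ and $g_{2j}=Z_jZ_{j+1}^{-1}$, where $XZ=\omega ZX$ and $Z$ is diagonal. Then $R_{2j}$ is diagonal, $R_{2j-1}$ is circulant, and (8) is the star–triangle relation.

For $N=3$, the family of [5] is, up to scalars,
$$h_{2j-1}=\cos\bar\phi\,\big(e^{i\phi/3}g_{2j-1}+e^{-i\phi/3}g_{2j-1}^{-1}\big),\qquad h_{2j}=\cos\phi\,\big(e^{i\bar\phi/3}g_{2j}+e^{-i\bar\phi/3}g_{2j}^{-1}\big).$$
It is shown in [5, Section 3] that $[H,Q_1]=0$ for
$$\xi=3\sqrt3\,i\,\big(\cos\phi\sin\bar\phi\,\partial_\phi+\cos\bar\phi\sin\phi\,\partial_{\bar\phi}\big).$$

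The Hamiltonian is Hermitian for real angles, so Theorem 4 applies on $\mathcal M=\mathbb C^2$. All $Q_k$ commute, as conjectured in [5], and the boost yields a solution of the star–triangle relation. Such a solution is known explicitly [12], but here its existence follows from the first conservation law alone.

For $N$ prime, every Hamiltonian in which no $h_j$ is a scalar is rigid (Appendix C). By Theorem 5, such a Hermitian clock chain has charges of every range in the clock algebra exactly when it comes from a regular solution of the star–triangle relation.

### 5.2 Spin chains

Take $p=1$ and local space $\mathbb C^d$, and write $W$ for the traceless $d\times d$ matrices. Let $\eta=H_{[1,2]}\in W\otimes W$, and define maps $W\to W\otimes W$ by
$$\lambda(a)=[\eta,1\otimes a],\qquad\rho(a)=[a\otimes1,\eta].$$
Consider the following two conditions, which are those of Hokkyo's integrability test [8, 13] in translation invariant form:

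- The maps $\lambda$ and $\rho$ are injective.
- The only solutions $z\in W\otimes W$ of $[\eta_{12},z_{23}]=[z_{12},\eta_{23}]$ are the multiples of $\eta$.

Appendix C shows that they imply rigidity, and that they hold on a non-empty Zariski open set of interactions $\eta$ for every $d\geq2$. For Hermitian chains satisfying them, with arbitrary one-site terms, charges of every range are therefore equivalent to the Yang–Baxter equation.

### 5.3 A chain that is not tame

On $\mathbb C^3$, let $x=|1\rangle\langle3|$ and $y=|2\rangle\langle1|+|3\rangle\langle2|$. Take the constant family $h_j=x_j+y_j-y_{j+1}$. Then $H=\sum_jx_j$ and $B=\sum_j(jx_j+y_j)$. The operators $Q_1,Q_2,Q_3$ have the one-site densities
$$|2\rangle\langle3|-|1\rangle\langle2|,\qquad\operatorname{diag}(1,-2,1),\qquad3|2\rangle\langle1|-3|3\rangle\langle2| .$$
The first two commute with $x$, and the third does not. So $[H,Q_1]=0$, yet by Theorem 3 this density has no regular R-matrix. Some assumption such as tameness is needed even in the difference form case.

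## 6 Discussion

The generalised boost appeared in [5] as a feature of one algebra. Theorem 5 shows that it is present in every rigid Hermitian chain with charges of all ranges, and equation (10) constructs it from the Hamiltonian.

That theorem does not cover non-rigid chains such as the XY and Hubbard models, although Theorems 3 and 4 need no rigidity. We also do not know whether one charge of range three suffices when no family is given, as conjectured by Grabowski and Mathieu [14].

We have not determined $\mathcal A_n(\pm i)$, or the larger algebra of [5] in which (4) is omitted. Finally, the rotor chains of Section 4 have infinite-dimensional local algebras and so lie outside Section 3. Whether they have R-matrices for irrational $\theta$ remains open.

## A Identities in $\mathcal A_n(\alpha)$

We prove Theorem 1. The relations are invariant under $(\alpha,j)\to(\alpha^{-1},-j)$ and under $(\alpha,e,f)\to(-\alpha,-e,-f)$. So one value of $\alpha$ suffices for each $\gamma^2$. Since $n\ge5$, the indices $1$ and $4$ are not adjacent.

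**The case $\gamma^2\notin\{2,3,4\}$.** Put $c_\pm=\alpha^{\pm1}e_2+\alpha^{\mp1}f_2-1$, $x=f_1t_2e_1$ and $y=f_1s_2e_1$. Take $j=1$ in (3) and in (2) with the upper sign, and multiply by $e_1$ on the right. This gives
$$\gamma x+\mu y=2\gamma c_+e_1,\qquad\mu x+\gamma y=-2\mu c_+e_1 .$$
Their sum and difference, and the mirror images of these, are
$$f_1e_2e_1=\alpha^{-2}c_+e_1,\quad f_1f_2e_1=\alpha^{2}c_+e_1,\quad f_3e_2e_3=\alpha^{2}c_-e_3,\quad f_3f_2e_3=\alpha^{-2}c_-e_3 .$$
With $w=e_1e_3$, we obtain
$$f_1f_3e_2w=\alpha^{2}(\alpha^3+\alpha^{-3})c_+w,\qquad f_3f_1e_2w=\alpha^{-2}(\alpha^3+\alpha^{-3})c_-w .$$

The left sides are equal. Multiply by $e_1e_2$ on the left, and use $e_2c_\pm=\alpha^{\pm2}e_2$ and $e_1e_2w=w$. The result is
$$0=(\alpha^3+\alpha^{-3})(\alpha^4-\alpha^{-4})\,w=\mu\gamma^2(\gamma^2-2)(\gamma^2-3)\,w .$$
So $e_1e_3=0$. From $e_4=e_4e_3e_4$, $f_4=f_4e_3f_4$ and $f_3=f_3e_4f_3$, it follows that $e_1$ also annihilates $e_4$, $f_4$ and $f_3$. Multiplying (4) for $j=3$ by $e_1$ now gives $e_1=0$. By (1) all generators vanish, and then (4) gives $1=0$.

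**The case $\alpha=1$** (stated in [5]). By (2) and (3), the $z_j=1-t_j$ are commuting involutions, and $s_j$ anticommutes with $z_{j\pm1}$. Also $s_j^2=2(1-z_j)$, and (4) reads $(1+z_j)(1+z_{j+1})=0$.

Label the joint spectral projections $P$ of $z_1,\dots,z_4$ by five signs, up to an overall sign, through $z_j=\epsilon_j\epsilon_{j+1}$. If $\epsilon_j\ne\epsilon_{j+1}$, then $s_jPs_j/4$ is the projection with these two signs exchanged. Three of the five signs agree, and exchanges can bring them next to each other. The resulting projection is zero by (4). Hence every $P$ is zero, and $1=0$.

**The case $\gamma=\sqrt2$.** The $\pi_j=t_j/\sqrt2$ are idempotents, and (4) reads $\{\pi_j,\pi_{j+1}\}=\pi_j+\pi_{j+1}$. This implies
$$\pi_j\pi_{j\pm1}\pi_j=\pi_j,\qquad(1-\pi_j)\pi_{j\pm1}(1-\pi_j)=0 .$$
For $P=\pi_1(1-\pi_3)$ we get both $P\pi_2P=P$ and $P\pi_2P=0$. So $P=0$, and by symmetry $\pi_1=\pi_3$. Likewise $\pi_2=\pi_4$, which commutes with $\pi_1$. Therefore $\pi_1=\pi_1\pi_2=\pi_2$, and all $\pi_j$ equal one central idempotent.

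Where this idempotent is $0$, all generators vanish. Where it is $1$, the elements $g_j=s_j/\sqrt2$ square to $1$, and by (3) they satisfy (5) with $N=2$. Conversely, both $e_j=f_j=0$ and $e_j,f_j=(1\pm g_j)/\sqrt2$ satisfy (1)–(4).

**The case $\alpha=e^{-i\pi/6}$.** Put $g_j=1+\big((\omega^2-1)e_j+(\omega-1)f_j\big)/\sqrt3$ with $\omega=e^{2\pi i/3}$, so that $g_j^3=1$. With $C_j,S_j=g_j\pm g_j^{-1}$, we have $t_j=(2-C_j)/\sqrt3$ and $s_j=iS_j$. For the indices $1,2$, relations (2)–(4) become
$$[S_1,C_2]=i\sqrt3\{C_1,S_2\},\qquad[C_1,S_2]=i\sqrt3\{S_1,C_2\},$$
$$[C_1,C_2]=i\sqrt3\{S_1,S_2\},\qquad[S_1,S_2]=i\sqrt3\{C_1,C_2\}.$$
Together they say that $[g_1^a,g_2^b]=i\sqrt3\,ab\,\{g_1^a,g_2^b\}$ for $a,b=\pm1$, which is equivalent to (5). Conversely, (5) implies (1), because $g_{j\pm1}$ permutes the spectral projections of $g_j$ cyclically. ∎

## B Details of the R-matrix construction

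We prove Lemma 2 and Theorem 3. As in the difference form proof of [9], we compare the defect in Sutherland's equation [15] with commutators of charges. Here the comparison is made in two spectral parameters at once, and it controls all the $c_{ab}$.

A prime denotes $\partial_v$. The symbol $O(m)$ denotes a power series with no terms of total degree below $m$.

### B.1 The candidate

For periodic $R_j=R_j(u,v)$ satisfying (9), and $h_j=h_j(v)$, define the defect
$$E_j=R_{j+1}^{-1}h_jR_{j+1}-R_jh_{j+1}R_j^{-1}-R_{j+1}^{-1}R_{j+1}'+R_j'R_j^{-1}.\tag{11}$$
It vanishes on the diagonal $u=v$. The $w$-derivative of (8) at $w=v$ is the equation $E=0$.

Let $\mathsf V$ and $\mathsf W$ be the spaces of periodic sequences with terms in $\mathcal B_{[j,j+1]}$ and $\mathcal B_{[j,j+2]}$ respectively. Let $\bar\tau$ be the average of $\tau$ over a period. By (11), $\bar\tau(E)=0$.

Define $\delta:\mathsf V\to\mathsf W$ by $(\delta Y)_j=Y_j-Y_{j+1}$. Its kernel consists of the constant scalar sequences. We need the following version of Kennedy's lemma [16]:
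$$X\in\mathsf W,\quad\bar\tau(X)=0,\quad\textstyle\sum_jX_j=0\text{ in }\mathfrak L\quad\Longrightarrow\quad X\in\delta\mathsf V.\tag{12}$$
To see this, put $Y_j=\sum_{k\ge j}X_k=-\sum_{k<j}X_k$. The two expressions show that all components of $Y_j$ lie in $[j,j+1]$. Then $X-\delta Y$ is a scalar sequence of mean zero, which also lies in $\delta\mathsf V$.

Choose a linear map $\nu:\mathsf W\to\mathsf V$ with $\bar\tau\nu=0$ and $\nu\delta Y=Y-\bar\tau(Y)$. Consider
$$\nu E+\bar\tau(R^{-1}R'+h)=0,\qquad R(u,u)=1 .\tag{13}$$
The equation is affine in $R'$, and at $R=1$ it reads $R'+h=0$. Near $R=1$ it is therefore a holomorphic ordinary differential equation in $v$. We call its solution the *candidate*. It is holomorphic near the diagonal of $U\times U$, satisfies (9), and has $\nu E=0$.

Any regular R-matrix satisfies (13) after multiplication by a scalar function. This proves uniqueness.

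### B.2 The defect and the commutators

Let $R$ be any periodic sequence satisfying (9). Suppose $E=X+O(m+2)$, where $X$ is homogeneous of degree $m+1\ge1$ in $(u,v)$, possibly zero. We claim that
$$\sum_{a,b}c_{ab}\frac{v^au^b}{a!\,b!}=\partial_u\sum_jX_j+O(m+1).\tag{14}$$

For local $x$, put
$$\Theta_j(x)=\lim_{i\to-\infty}(R_{j-1}\cdots R_i)^{-1}\,x\,(R_{j-1}\cdots R_i),\qquad\Theta(x)=\lim_{j\to\infty}\Theta_j(x).$$
Since $R=1+O(1)$, the limits stabilise in each degree. For $x\in\mathcal B_{[a,b]}$, the degree $k$ part of $\Theta(x)$ lies in $\mathcal B_{[a-k,b+1]}$. So $\Theta$ acts on $\mathfrak L[[u,v]]$. Define
$$K=\sum_j\Theta_j(R_j^{-1}\partial_uR_j),\qquad\ell_j=\Theta_j(R_j^{-1}R_j'),\qquad L=\sum_j\ell_j .$$

For $Q$ independent of $u$, we have
$$\partial_u\Theta(Q)=[\Theta(Q),K],\qquad\partial_uL=K'+[L,K].\tag{15}$$
These identities hold for a finite product $M=R_n\cdots R_{-n}$, with $K=M^{-1}\partial_uM$ and $L=M^{-1}M'$. They pass to the limit, because each component of each coefficient is eventually independent of $n$.

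Apply $\Theta_{j+1}$ to (11). Since $h_{j+1}$ commutes with $R_i$ for $i<j$, we get
$$\Theta(h_j)=h_{j+1}+\ell_{j+1}-\ell_j+\Theta_{j+1}(E_j).$$
Summing with weights $1$ and $j$ gives
$$\Theta(H)=H+\sum_jX_j+O(m+2),\qquad\Theta(B)=B-H-L+O(m+1).$$
Differentiate both equations with respect to $u$ and use (15). The terms $[L,K]$ cancel in the second, and we find
$$[H,K]=\partial_u\sum_jX_j+O(m+1),\qquad\mathcal DK=[H,K]+O(m)=O(m).\tag{16}$$

Now let $\hat Q=\sum_k(u-v)^kQ_k(v)/k!$. It satisfies $\mathcal D\hat Q=0$, and on the diagonal $\hat Q=H=K$. If the lowest part of $K-\hat Q$ had degree at most $m$, it would be independent of $v$ by (16). It also vanishes on the diagonal, so it would be zero. Hence
$$K=\hat Q+O(m+1).\tag{17}$$

Finally, let $\Phi(v)$ be the formal series of automorphisms of $\mathfrak L$ with $\Phi(0)=1$ and $\Phi'=\Phi\circ[B,\cdot\,]$. Then $(\Phi Q)'=\Phi\,\mathcal DQ$, so
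$$\Phi H=\sum_a\frac{v^a}{a!}Q_a(0),\qquad\Phi\hat Q=\sum_b\frac{u^b}{b!}Q_b(0).$$
Insert (17) into the first equation of (16) and apply $\Phi$. This proves (14).

### B.3 Proof of Lemma 2

Let $R$ be the candidate. We know that $E=O(1)$. Suppose $E=O(k+1)$ for some $k<m$, and let $X$ be its part of degree $k+1$.

By (14), $\partial_u\sum_jX_j=0$. Since $X$ vanishes on the diagonal, $\sum_jX_j=0$. By (12), $X=\delta Y$ for some $Y$. Now $\nu X=0$ makes $Y$ a constant scalar sequence, so $X=0$. By induction, $E=O(m+1)$.

Statement (ii) follows from the degree $m$ part of (14).

For (i), set $v=0$ in (17). For $k\le m$, this identifies $Q_k(0)/k!$ with the coefficient of $u^k$ in $K(u,0)$, which is periodic of range at most $k+2$. In its $j$th term, that range is reached only by taking the linear term of each of $R_{j-1},\dots,R_{j-k}$. This gives $(-1)^k[h_{j-k},[\dots,[h_{j-1},h_j]]]$. One-site parts of the $h_i$ give zero or a shorter range, so the top part is $(-1)^kT_{k+2}$. ∎

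### B.4 Proof of Theorem 3

A regular R-matrix has $E=0$, so all $c_{ab}$ vanish by (14). Conversely, if all $c_{ab}$ vanish, Section B.3 shows that the candidate has $E=0$. We deduce (8) from this. Put
$$F_j=R_j(u,w)R_{j+1}(v,w),\qquad G_j=R_{j+1}(u,v)^{-1}R_j(v,w)R_{j+1}(u,w)R_j(u,v).$$
We must show that $F=G$.

Using $E_j(u,w)=0$ and $E_{j+1}(v,w)=0$ gives
$$h_j(w)F_{j+1}F_j-F_{j+1}F_jh_{j+2}(w)=(\partial_wF_{j+1})F_j-F_{j+1}\partial_wF_j .\tag{18}$$
The same holds with $u$ and $v$ exchanged. Multiply that version by $R_{j+2}(u,v)^{-1}$ on the left and by $R_j(u,v)$ on the right. These factors commute with $h_j$ and $h_{j+2}$ respectively, so $G$ also satisfies (18). Moreover $F=G$ at $w=v$.

Suppose the sequence $G-F$ has a non-zero lowest homogeneous part $Z$, of degree $k$ in $(u,v,w)$. Subtract the two versions of (18). In degree $k-1$ we get $\partial_w(Z_{j+1}-Z_j)=0$. Since $Z$ vanishes at $w=v$, all $Z_j$ are equal. They lie in the algebras of disjoint intervals, so $Z$ is a scalar.

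On series $1+O(1)$, the function $\tau\log$ takes products to sums. The definitions of $F$ and $G$ then give $\bar\tau(\log G)-\bar\tau(\log F)=0$. The lowest term of the left side is $Z$, a contradiction. So (8) holds near the origin, and by the identity theorem near the whole diagonal.

It remains to continue $R$. For $A,\tilde A\in\mathsf V$, consider the linear equations
$$\tilde A_jY_{j+1}A_j=A_{j+1}Y_j\tilde A_{j+1}$$
for $Y\in\mathsf V$. At $A=\tilde A=1$ their solution space is one-dimensional. Choose $\dim\mathsf V-1$ scalar equations that are independent there. Cramer's rule gives a polynomial solution $\mathsf P(A,\tilde A)$ of these. It is homogeneous in each argument, and $\mathsf P(1,1)\ne0$.

By (8), near the diagonal $R(u,w)$ is a non-zero multiple of $\mathsf P\big(R(u,v),R(v,w)\big)$ with $v=(u+w)/2$. On a relatively compact disc in $U$, each use of this formula doubles the allowed size of $|u-w|$. Finitely many steps therefore continue $R/\bar\tau(R)$ meromorphically to the square of that disc, and so to all of $U\times U$. Multiplying by $\exp\int_v^u\bar\tau(h)$ restores (9), and (8) persists by analytic continuation. ∎

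## C Details on rigidity

Write $\eta_j=H_{[j,j+1]}$. For $Z\in\mathfrak P_r$ with top components $z_j=Z_{[j,j+r-1]}$, the condition $[H,Z]\in\mathfrak P_r$ reads, in both cases below,
$$[\eta_j,z_{j+1}]=[z_j,\eta_{j+r-1}].\tag{19}$$

**Clock chains with $N$ prime.** Expand in ordered monomials in the $g_j$, and label coefficients by exponents. Then (19) becomes
$$(1-\omega^{-m_0m_1})\,\eta_j(m_0)\,z_{j+1}(m_1,\dots,m_{r-1})=(1-\omega^{-m_{r-2}m_{r-1}})\,z_j(m_0,\dots,m_{r-2})\,\eta_{j+r-1}(m_{r-1}).$$
Suppose $z_j(m_0,\dots,m_{r-2})\ne0$. Its end exponents are non-zero, so we can choose $m_{r-1}$ to make the right side non-zero. Then $m_1\neq0$ and $z_{j+1}(m_1,\dots,m_{r-1})\ne0$. Repeating this shows that all exponents are non-zero.

We may therefore divide each coefficient of $z_j$ by $\prod_i(1-\omega^{-m_im_{i+1}})$. The resulting tensors satisfy $\eta_j\otimes\zeta_{j+1}=\zeta_j\otimes\eta_{j+r-1}$. Removing one factor at a time gives $\zeta_j=\kappa\,\eta_j\otimes\dots\otimes\eta_{j+r-2}$, with $\kappa$ independent of $j$. The choice $\kappa=1$ gives $T_r$, which is therefore non-zero.

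**Spin chains.** Here (19) is $(\lambda\otimes1)z=(1\otimes\rho)z$. The case $r=2$ is the second condition of Section 5.2.

For $r\ge3$, the images of $\lambda$ and $\rho$ occupy disjoint pairs of sites. The common value of the two sides is then $(\lambda\otimes1\otimes\rho)\tilde z$, for some $\tilde z\in W_{[1,r-1]}$. Injectivity gives
$$z=(1\otimes\rho)\tilde z=(\lambda\otimes1)\tilde z .$$
So $\tilde z$ solves (19) for $r-1$. By induction, $z$ is a multiple of the density of $T_r$, and that density is non-zero because $\lambda$ is injective.

Both conditions of Section 5.2 are maximal rank conditions, so they are Zariski open. They hold for $\eta=P-1/d$, where $P$ is the permutation. Injectivity follows from $[P,1\otimes a]=P(1\otimes a-a\otimes1)$.

For the second condition, multiply $[P_{12},z_{23}]=[z_{12},P_{23}]$ by $P_{12}$ on the left and trace over site $1$. This gives $z(d+P)=(b\otimes1)P$, with $b=\operatorname{tr}_1(Pz)$. Hence $z=(b\otimes1)(dP-1)/(d^2-1)$. The condition $\operatorname{tr}_1z=0$ forces $b$ to be a scalar, so $z$ is a multiple of $\eta$. ∎
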